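\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Finitely forcible rational kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
By a theorem of Lov\'asz and Szegedy, a finitely forcible kernel that is not a
step function has infinite rank. We prove the converse for two classes of
real-analytic kernels: quotients of trigonometric polynomials, and rational
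functions that do not factor through a rational substitution of degree at least
two. In particular, almost every rational kernel is finitely forcible, and so
are $1/(1+x+y)$ and $xy/(1+xy)$. The competing kernels are only assumed to be
bounded and measurable.
\end{abstract}

\section{Introduction}

A large dense graph is described, in the limit, by the densities of its finite
subgraphs \cite{Lovasz}. A basic problem of graph limit theory, motivated by
extremal graph theory, is to decide when finitely many of these densities
determine all the others.

A \emphd{kernel} is a bounded symmetric measurable function
$W\colon[0,1]^2\to\R$. Kernels form the space $\W$, and those with values in
$[0,1]$, the \emphd{graphons}, form $\W_0$. The \emphd{rank} of $W$ is the rank
of its integral operator on $L^2[0,1]$. For a finite simple graph $F$, put
\[
 t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(v_i,v_j)\prod_{i\in V(F)}\d v_i .
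\]
Kernels with the same value of $t(F,\cdot)$ for all $F$ are \emphd{weakly
isomorphic}. We say that $W$ is \emphd{finitely forcible} in
$\mathcal X\in\{\W,\W_0\}$ if finitely many of the numbers $t(F,W)$ determine
$W$ within $\mathcal X$ up to weak isomorphism.

Constant kernels and, more generally, step kernels are finitely forcible
\cite{CGW,LSos,GKP}. Lov\'asz and Szegedy \cite{LS} found the first other
examples, and it is now known that any graphon can be placed inside a finitely
forcible one \cite{CKM,KLNS}. These last results construct a kernel together
with its forcing constraints. They do not tell us whether a kernel given in
advance is finitely forcible. For that problem the basic obstruction is rank: a
finitely forcible kernel of finite rank is a step kernel \cite[Section~7]{LS}.
This excludes all nonconstant polynomials, and Lov\'asz and Szegedy asked
whether any nonconstant continuous kernel is finitely forcible
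\cite[Question~1]{LS}. Zhang \cite{Zhang} recently answered this with a
one-parameter family $W_\lambda$ of rational functions of $\cos\pi x$ and
$\cos\pi y$, chosen so that the codegree of two vertices is a rational function
of their degrees.

We show that finite forcibility is the typical behaviour of a rational kernel.
Call a symmetric $R\in\R(x,y)$ \emphd{indecomposable} if it cannot be written as
$R_1(\psi(x),\psi(y))$ with $R_1,\psi$ real rational functions and
$\deg\psi\geq2$. A polynomial \emphd{splits} if it has the form $Q_1(x)Q_2(y)$.

\begin{thm}\label{thm:rational}
Let $W=P/Q$ be an indecomposable symmetric rational function in lowest terms,
where $Q$ has no zero in $[0,1]^2$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ is finitely forcible in $\W$;
\item[(ii)] $W$ has infinite rank;
\item[(iii)] $Q$ does not split.
\end{enumerate}
\end{thm}

For example, the graphons
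\[
 \frac1{1+x+y},\qquad\frac{xy}{1+xy},\qquad\frac1{1+(x-y)^2}
\]
are finitely forcible. For each $n\geq1$, so is $P/Q$ for almost every pair of
symmetric polynomials of degree at most $n$ in each variable with $Q\neq0$ on
the square. We do not know whether indecomposability can be omitted from
Theorem~\ref{thm:rational}. In the periodic setting no such hypothesis is
needed.

\begin{thm}\label{thm:trig}
Let the kernel $W$ be a quotient of two real trigonometric polynomials in
$(2\pi x,2\pi y)$ whose denominator has no real zero. Then $W$ is finitely
forcible in $\W$ if and only if it is constant or has infinite rank.
\end{thm}

For graphons, both theorems also hold with $\W_0$ in place of $\W$. Zhang's
$W_\lambda$ is weakly isomorphic to $W_\lambda(2x,2y)$, so its finite
forcibility is a special case of Theorem~\ref{thm:trig}. Unlike those of
\cite{Zhang}, our forcing families are not explicit.

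Both results come from one statement. The \emphd{Cauchy transform} of a finite
measure $\mu$ on $\R$ is $S_\mu(t)=\int(t-z)^{-1}\,\d\mu(z)$. A kernel is
\emphd{real analytic} if it is analytic on a neighbourhood of the closed square.

\begin{thm}\label{thm:main}
Let $R=P/Q$ be an indecomposable symmetric rational function in lowest terms,
where $Q$ does not split. Let $\zeta\colon[0,1]\to\R\cup\{\infty\}$ be
continuous with nonatomic distribution $\mu$, and let $W$ be a real-analytic
kernel with $W(u,v)=R(\zeta(u),\zeta(v))$ almost everywhere. Suppose that
\begin{enumerate}
\item[(A)] $S_\mu$ is an algebraic function on the upper half-plane, or
\item[(B)] $\mu$ is supported on a compact interval, on which its density is a
Laurent polynomial.
\end{enumerate}
Then there is a finite family $\mathscr F$ of simple graphs such that every
kernel $U$ with $t(F,U)=t(F,W)$ for all $F\in\mathscr F$ satisfies
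$U(u,v)=R(\xi(u),\xi(v))$ almost everywhere, for some $\xi$ with distribution
$\mu$. In particular, $W$ is finitely forcible in $\W$.
\end{thm}

The choice $\zeta(u)=e^u$ in (B) shows that the logistic graphon
$e^{x+y}/(1+e^{x+y})$ is finitely forcible too.

The degree function of a rational kernel is usually transcendental, so we cannot
use it as a coordinate in the manner of \cite{Zhang}. We instead recover $\xi$
from the edges to a finite set of reference vertices. It then remains to force
the distribution of $\xi$, which we do through an equation for its Cauchy
transform. In case (B) this is a differential equation, and the derivative
corresponds to a double edge, which simple graphs do not provide. We recover the
equation from integration by parts applied to powers of codegree functions.
Integration by parts has been used to prove finite determinacy in moment
problems \cite{LP}. Powers of the codegree are used for another purpose in
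\cite{SYZ}, and our way of avoiding multiple edges is related to the connectors
of \cite{LSconn}.

\paragraph{Organization.}
Section~2 contains general lemmas on labelled graphs, rational functions and
zeros of meromorphic functions. Section~3 constructs the coordinate of a
competing kernel. Section~4 determines its distribution and proves the three
theorems.

\section{Preliminaries}

We use standard facts on semialgebraic sets from \cite[Chapter~2]{BCR}.

\subsection{Labelled graphs and frames}

Fix $k$. A \emphd{framed graph} is a simple graph with $k$ pairwise nonadjacent
labelled vertices, the \emphd{frame}, and any number of further labelled
vertices, called \emphd{free}. Its \emphd{density} $t(F,U)(b,\mathbf v)$ is
obtained by placing the frame at $b\in[0,1]^k$ and the free vertices at
$\mathbf v$, and integrating over the other vertices. We extend this linearly to
\emphd{framed quantum graphs}, that is, real linear combinations of framed
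graphs with the same labels. An edge is \emphd{labelled} if both its ends are.
Densities are bounded functions. Integrating out a free variable gives a
density, and so does multiplying two densities with no labelled edge in common.

The next lemma lets us force identities whose coefficients depend on the frame.
Its first step adapts the unlabelling argument of \cite[Section~3.1]{LS}.

\begin{lem}\label{lem:transfer}
Let $W$ be a real-analytic kernel and $\Omega$ a semialgebraic set. Consider
finitely many framed quantum graphs $h(c)=\sum_i\gamma_i(c)F_i$, where the
$\gamma_i$ are semialgebraic functions on $\Omega$. Call $b$ \emph{admissible}
for a kernel $U$ if there is $c\in\Omega$ such that $t(h(c),U)(b,\cdot)=0$ almost
everywhere for each of these $h$. Suppose that the set of frames admissible for
$W$ is not null. Then there is a finite family $\mathscr F$ of simple graphs such
that the same is true of every kernel $U$ with $t(F,U)=t(F,W)$ for all
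$F\in\mathscr F$.
\end{lem}

\begin{proof}
We first remove labelled edges. Colour the labels of $h$ with $1,\dots,\chi$ so
that the frame has colour $1$ and no labelled edge of any $F_i$ is
monochromatic. Suppose that $\chi>1$, and let $Y$ be the last colour class. Form
$F_i*F_j$ by gluing $F_i$ and $F_j$ along $Y$, unlabelling $Y$, and treating the
other labels of $F_j$ as new free labels. These graphs are simple, and $\chi-1$
colours suffice for them. Replace $h$ by the quantum graphs
$h_j=\sum_i\gamma_i\,F_i*F_j$.

If $h$ vanishes at $(b,c)$, then so do all $h_j$. For the converse, let
$\mathbf v$ denote the free variables outside $Y$, and put
$\Psi_j(b,\mathbf v)=t(F_j,U)(b,\mathbf v,\cdot)\in L^2([0,1]^Y)$. By
separability, for almost every $b$ the tuple $\Psi(b,\mathbf v)$ lies in the
essential range of $\Psi$ for almost every $\mathbf v$. Fix such a $b$, and
suppose that all $h_j$ vanish at $(b,c)$. For almost every $\mathbf v$, the
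vector $\sum_i\gamma_i(c)\Psi_i(b,\mathbf v)$ is orthogonal to every component
of every tuple in the essential range. It is therefore orthogonal to itself, and
$h$ vanishes at $(b,c)$. Thus the replacement changes the admissible set of any
kernel only by a null set. By induction we may assume that there are no labelled
edges.

Now $h$ vanishes at $(b,c)$ if and only if
\[
 \sum_{i,j}\gamma_i(c)\gamma_j(c)
 \int t(F_i,U)(b,\mathbf v)\,t(F_j,U)(b,\mathbf v)\,\d\mathbf v=0 .
\]
Collect all these integrals in a vector $a_U(b)$. By the Tarski--Seidenberg
theorem, $b$ is admissible exactly when $a_U(b)$ lies in a fixed semialgebraic
set. This set is a finite union of sets $\{g=0\}\cap O$, with $g$ a polynomial
and $O$ open. One of them has a preimage of positive measure under $a_W$. Since
$a_W$ is analytic, $g\circ a_W$ vanishes identically. Choose a ball in $O$ with
radius $\varepsilon$ and centre $a^0$ in the range of $a_W$. Approximating a bump
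function at $a^0$, we find a polynomial $p$ such that $U=W$ satisfies
\[
 \int g(a_U(b))^2\,\d b=0,\qquad
 \int\bigl(\varepsilon^2-|a_U(b)-a^0|^2\bigr)\,p(a_U(b))^2\,\d b>0 .
\]
Both integrals are linear combinations of densities of simple graphs; let
$\mathscr F$ consist of those graphs. For any $U$ satisfying the two relations,
$a_U(b)\in\{g=0\}\cap O$ on a set of positive measure.
\end{proof}

\subsection{Rational functions}

From now on, $R=P/Q$ is as in Theorem~\ref{thm:main}. The polynomials $P$ and
$Q$ are symmetric. We show that $z$ can be computed from the values
$R(\beta_i,z)$ without using any value twice in a product.

\begin{lem}\label{lem:multiaffine}
There are $r\geq1$ and $M_0,M_1\in\R[\beta_1,\dots,\beta_r;X_1,\dots,X_r]$, of
degree at most one in each $X_i$, such that the substitution $X_i=R(\beta_i,z)$
gives $M_0\neq0$ and $M_1=zM_0$ in $\R(\beta,z)$.
\end{lem}

\begin{proof}
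Write $R(y,z)$ as a quotient of coprime polynomials in $y$ over $\R(z)$, with
monic denominator. By L\"uroth's theorem their coefficients generate a field
$\R(\psi(z))$. Then $R\in\R(y,\psi(z))$, and by symmetry $R\in\R(\psi(y),z)$. The
monomials $y^iz^j$ with $0\leq i,j<\deg\psi$ form a basis of $\R(y,z)$ over
$\R(\psi(y),\psi(z))$, so $R$ lies in the latter field. Hence $\deg\psi=1$, and
the coefficients generate $\R(z)$.

Let $\Bbbk=\R(\beta_1,\beta_2,\dots)$, with the $\beta_i$ indeterminates, and put
$f_i=R(\beta_i,z)$. The coefficients above are the unique solution of the linear
interpolation equations at $y=\beta_1,\beta_2,\dots$. Therefore
$\Bbbk(f_1,f_2,\dots)=\Bbbk(z)$.

For a finite set $I$ of indices, let $V_I$ be the $\Bbbk$-span of the products
$\prod_{i\in I'}f_i$ with $I'\subseteq I$. Let $\mathbb L$ consist of those
functions that are quotients of two elements of some $V_I$, where $I$ can be
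chosen to avoid any prescribed finite set. Since $V_IV_{I'}\subseteq V_{I\cup I'}$
for disjoint $I,I'$, the set $\mathbb L$ is a field containing $\Bbbk$. Clearing
denominators shows that $\dim V_I=O(|I|)$. The dimension therefore cannot double
at every step, and $V_{\{1,\dots,j\}}\cap f_{j+1}V_{\{1,\dots,j\}}\neq0$ for some
$j$. Permuting the $\beta_i$, we get $f_i\in\mathbb L$ for all $i$. Hence
$z\in\mathbb L$. The resulting relation is linear in its coefficients, so these
may be taken in $\R(\beta_i:i\in I)$. Now clear denominators.
\end{proof}

Multiplying $M_0$ and $M_1$ by a new variable and renumbering, we may assume that
they do not involve $\beta_1$ and are divisible by $X_1$. After the substitution,
$M_0$ becomes
\[
 \widehat m(\beta,z)\Big/\prod_{i=1}^rQ(\beta_i,z),
\]
where the nonzero polynomial $\widehat m$ is $P(\beta_1,z)$ times a polynomial
not involving $\beta_1$.

Let $q$ be the product of the distinct irreducible factors of $Q$ that involve
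both variables. As $Q$ does not split, $q$ has degree $n\geq1$ in each variable.
For $x\in\CC$ put
\[
 \varphi(x)=\{t\in\CC:q(x,t)=0\},
\]
and extend $\varphi$ to sets by taking unions. Then $|\varphi(x)|\leq n$, and
$t\in\varphi(x)$ if and only if $x\in\varphi(t)$. Fix a nonzero $e_0\in\R[x]$
such that
\begin{equation}\label{eq:bezout}
 e_0(x)=A(x,y)P(x,y)+B(x,y)Q(x,y)
\end{equation}
for some real polynomials $A,B$, and such that $e_0(x)\neq0$ implies
$|\varphi(x)|=n$ and $\widehat m(\cdot,x)\not\equiv0$. If $t\in\varphi(x)$ and
$e_0(x)e_0(t)\neq0$, then the branch of $\varphi$ sending $x$ to $t$ is locally
biholomorphic.

\subsection{A zero estimate}

\begin{lem}\label{lem:zeros}
For every semialgebraic $h\colon\CC\to[0,\infty)$ and every integer $l$ there is
an $N$ with the following property. Let $E\subset\CC$ have at most $l$ points and
contain the zeros of $e_0$. Let $f$ be meromorphic on $\CC\setminus E$, with
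$|f|\leq Ch$ almost everywhere for some constant $C$. Then $f\equiv0$ in each of
the following cases.
\begin{enumerate}
\item[(i)] $f$ has no poles and more than $N$ zeros in $\CC\setminus E$.
\item[(ii)] There are an integer $d$ and a set $\Sigma\subset\CC\setminus E$ with
more than $N$ points, such that all poles of $f$ lie in $\Sigma$ and have order
at most $d$, and $f$ vanishes to order greater than $d$ at every point of
$\varphi(\Sigma)\setminus E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Regard $h$ as a function on the Riemann sphere. By \L ojasiewicz's
inequality, it is bounded by a constant times a negative power of the distance
to a semialgebraic set of dimension at most one. So $h^\varepsilon$ is integrable
for some $\varepsilon>0$. The mean value inequality for the subharmonic function
$|f|^\varepsilon$ gives $|f|=O(\delta^{-2/\varepsilon})$ at distance $\delta$
from a point of $E\cup\{\infty\}$. Thus $f$ is rational of degree at most
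$2(l+1)/\varepsilon$.

(ii) Consider $\prod_{t\in\varphi(x)}f(x)f(t)$ for $x\notin E\cup\varphi(E)$. If
one of $x,t$ is a pole of $f$, then the other is a zero of greater order. Hence
the product is holomorphic, and it vanishes when $x\in\Sigma$. It has a
semialgebraic majorant depending only on $h$ and $q$. By (i) it vanishes
identically if $N$ is large, and then so does $f$.
\end{proof}

\section{Basic properties of a competing kernel}

Let $W$ be as in Theorem~\ref{thm:main}. In this section and the next we impose
finitely many \emphd{conditions} on a kernel $U$, a frame $b$ and a vector of
real \emphd{parameters}. Each condition is either an identity of the kind in
Lemma~\ref{lem:transfer} or a semialgebraic restriction on the parameters. The
list depends only on $W$, and we check that $U=W$ satisfies it on a non-null set
of frames. By Lemma~\ref{lem:transfer}, it is enough to prove the conclusion of
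Theorem~\ref{thm:main} for a kernel $U$ that satisfies the conditions at one
frame. Everything proved about $U$ along the way applies to $W$ as well.

Statements about vertices $u,v\in[0,1]$ hold up to null sets. Constants $C$ may
depend on $U$ and on the parameters. All exponents and degrees are bounded in
terms of $W$ alone.

In case (A), choose a squarefree real polynomial $F(t,Y)$ with $F(t,S_\mu(t))=0$
off $\supp\mu$, and put $d=\deg_YF$. In case (B), put $d=1$. Let $D_1$ bound the
degree in each variable of $P$, $Q$, $M_0$, $M_1$, $\widehat m$, $AQ$ and $BQ$.
Put $D=4(d+1)D_1$ and $k=Dr$.

\subsection{The coordinate}

Divide the frame into $D$ blocks of size $r$. The first parameters are
$\beta=(\beta^1,\dots,\beta^D)\in\R^k$; for $W$ we take $\beta_i=\zeta(b_i)$. Put
\[
 \widehat w(z)=\prod_{j=1}^D\widehat m(\beta^j,z),\qquad
 Q_\beta(z)=\prod_{i=1}^kQ(\beta_i,z),\qquad w=\widehat w/Q_\beta .
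\]
Let $M_0^j(v)$ and $M_1^j(v)$ be the values of $M_0$ and $M_1$ at $\beta^j$ and
$X_i=U(b_i,v)$, where $i$ runs through the $j$th block. We impose
\begin{equation}\tag{C1}
 M_1^iM_0^j=M_0^iM_1^j\qquad(i\neq j).
\end{equation}
Put $\omega=\prod_jM_0^j$ and $G_0=\{\omega\neq0\}$. On $G_0$ define
$\xi=M_1^j/M_0^j$, which does not depend on $j$. For $0\leq j<D$,
\[
 \omega\xi^j=M_1^1\cdots M_1^j\,M_0^{j+1}\cdots M_0^D .
\]
The right side vanishes off $G_0$. Indeed, if $M_0^i(v)=0$, then by (C1) either
$M_1^i(v)=0$ or $M_0^D(v)=0$. Thus $\omega\xi^j$, extended by zero, is a density.

Let $\sigma$ be the image of the signed measure $\omega\,\d v$ under $\xi$. Its
absolute moments of order less than $D$ are finite. Let $\Sigma\subseteq\R$ be
the essential range of $\xi$ on $G_0$. We impose
\begin{gather}
 \omega(u)\omega(v)\bigl(Q(\xi(u),\xi(v))\,U(u,v)-P(\xi(u),\xi(v))\bigr)=0,
 \tag{C2}\\
 \det\Bigl(\int z^{i+j}\,\d\sigma(z)\Bigr)_{0\leq i,j\leq D_1}\neq0. \tag{C3}
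\end{gather}
The second condition is imposed by equating the determinant with a new nonzero
parameter.

For $W$ we have $\xi=\zeta$ and $\sigma=w\mu$, and (C1) and (C2) hold. If the
blocks of $b$ coincide in pairs and are otherwise generic, then $w$ is a nonzero
square and the matrix in (C3) is positive definite. By continuity, $W$ satisfies
(C3) on a nonempty open set of frames.

The weight $\omega$ allows only powers of $\xi$ below $D$, since it uses labelled
edges. We next construct a weight without this limitation. For $\epsilon=0,1$ and
each monomial $\theta$ in $r$ variables of degree at most $2D_1$ in each, put
\[
 J_{\epsilon,\theta}(v)=\int_{G_0^r}
 M_\epsilon\bigl((\xi(u_i))_i;(U(u_i,v))_i\bigr)\,
 \theta\bigl((\xi(u_i))_i\bigr)\prod_{i=1}^r\omega(u_i)\,\d u_i .
\]
Set $J=\sum_\theta J_{0,\theta}^2$ and, where $J\neq0$, set
$\eta=J^{-1}\sum_\theta J_{0,\theta}J_{1,\theta}$. Both $J$ and $J\eta$ are
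densities without labelled edges. Hence so is $J^jp(\eta)$, extended by zero,
for every polynomial $p$ and every $j\geq\max(1,\deg p)$. We impose
\begin{equation}\tag{C4}
 J(v)^{D_1}\bigl(Q(\beta_i,\eta(v))\,U(b_i,v)-P(\beta_i,\eta(v))\bigr)=0
 \qquad(1\leq i\leq k).
\end{equation}
This holds for $W$, because there $\eta=\zeta$.

We add to the parameters the coefficients of a nonzero real polynomial $e$, which
is required to be divisible by $e_0\widehat wQ_\beta$. In case (B) we shall
prescribe further zeros of $e$. Let $E\subset\CC$ be its zero set, put
$G=\{v\in G_0:\xi(v)\notin E\}$, and let $\nu$ be the image under $\xi$ of
Lebesgue measure on $G$.

\begin{lem}\label{lem:coordinate}
Let $u,v\in G_0$, $z=\xi(u)$ and $y=\xi(v)$, and suppose that $e_0(y)\neq0$.
\begin{enumerate}
\item[(a)] We have $Q(y,z)\neq0$ and $U(u,v)=R(y,z)$. With $A_1=AQ/q$ and
$B_1=BQ/q$,
\begin{equation}\label{eq:inverse}
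 e_0(y)/q(y,z)=A_1(y,z)U(u,v)+B_1(y,z).
\end{equation}
\item[(b)] The number $J(v)$ is nonzero and depends only on $y$, and $\eta(v)=y$.
\end{enumerate}
Moreover, $G=\{J\neq0,\ e(\eta)\neq0\}$, and $\sigma=w\nu$ outside $E$.
\end{lem}

\begin{proof}
By (C2) and \eqref{eq:bezout}, $e_0(y)=(AU+B)Q$, which gives (a). It follows that
\[
 J_{0,\theta}(v)=\int\frac{\widehat m(\mathbf z,y)\,\theta(\mathbf z)}
 {\prod_iQ(z_i,y)}\,\d\sigma^r(\mathbf z),\qquad
 J_{1,\theta}(v)=yJ_{0,\theta}(v).
\]
If $J(v)=0$, then taking for $\theta$ a multiple of $\prod_iQ(z_i,y)$ shows that
$\widehat m(\cdot,y)$ is $\sigma^r$-orthogonal to all polynomials of degree at
most $D_1$ in each variable. By (C3) it is zero, contrary to $e_0(y)\neq0$. This
proves (b), and also $G\subseteq\{J\neq0,\ e(\eta)\neq0\}$. On the latter set
(C4) gives $U(b_i,\cdot)=R(\beta_i,\eta)$ for all $i$. Hence
$\omega=w(\eta)\neq0$ and $\xi=\eta$ there, which proves the last assertions.
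\end{proof}

As in \cite{Zhang}, boundedness keeps the coordinates away from the poles. From
$e_0(y)=(AU+B)Q$ and continuity we get
\begin{equation}\label{eq:separation}
 |e_0(y)|\leq C(1+|y|)^{D_1}(1+|z|)^{D_1}\min\bigl(|Q(y,z)|,|q(y,z)|\bigr)
 \qquad(y,z\in\Sigma).
\end{equation}
Put
\[
 \Sigma^\circ=\Sigma\setminus E,\qquad K=\varphi(\Sigma^\circ),\qquad S=S_\sigma .
\]
Then $S$ is holomorphic off $\Sigma$, and $K\cap\Sigma=\varnothing$ by
\eqref{eq:separation}. Outside $E$, the supports of $\nu$ and $\sigma$ both equal
$\Sigma^\circ$. We regard $J$ also as a function on $\Sigma^\circ$.

\subsection{The Cauchy transform}

Let $l\leq d+1$ and $x_1,\dots,x_l\in\Sigma^\circ$. For a nonempty
$I\subseteq\{1,\dots,l\}$ and $0\leq j\leq|I|(n-1)$, put
\[
 T_{I,j}=\int\frac{z^j\,\d\sigma(z)}{\prod_{i\in I}q(x_i,z)} .
\]
These functions are analytic near $(\Sigma^\circ)^l$. An \emphd{expressible}
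function is a polynomial in the $x_i$, the $1/e(x_i)$ and the $T_{I,j}$, with
coefficients semialgebraic in the parameters. The same formula defines it for
every $U$.

\begin{lem}\label{lem:expressible}
Let $f$ be expressible. If $N$ is large enough and $N_1,\dots,N_l\geq N^2$, then
\[
 f(\xi(v_1),\dots,\xi(v_l))\prod_{i=1}^lJ(v_i)^{N_i}e(\xi(v_i))^N,
\]
extended by zero outside $G^l$, is the density of a framed quantum graph that is
independent of $U$ and has coefficients semialgebraic in the parameters.
\end{lem}

\begin{proof}
Put $x_i=\xi(v_i)$. By \eqref{eq:inverse} and the choice of $D$, the product
$T_{I,j}\prod_{i\in I}e_0(x_i)$ is a polynomial in the $x_i$ whose coefficients
are densities without labelled edges. So the function in question is a sum of
such densities multiplied by $\prod_iJ(v_i)^{N_i}p_i(x_i)$. For large $N$, each
$p_i$ is a polynomial divisible by $e$ and of degree at most $N^2$. Replace $x_i$
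by $\eta(v_i)$. The result is a density, and by Lemma~\ref{lem:coordinate} it has
the required values both on and off $G^l$.
\end{proof}

Thus the vanishing of an expressible function can be imposed as a condition. The
function then vanishes $\nu^l$-almost everywhere, and by continuity on all of
$(\Sigma^\circ)^l$, including the diagonals.

For $t_i\in\varphi(x_i)$, the quotient $q(x_i,z)/(z-t_i)$ is a polynomial in
$x_i,t_i,z$. Therefore the divided difference
\begin{equation}\label{eq:divided}
 S[t_1,\dots,t_l]=(-1)^{l-1}\int\frac{\d\sigma(z)}{\prod_i(t_i-z)}
\end{equation}
is a polynomial in the $t_i$ with expressible coefficients. Let $\Pi$ be any
such polynomial. Its sum over all choices of $t_i\in\varphi(x_i)$ is expressible,
since the leading coefficient of $q(x,\cdot)$ divides a power of $e$. By the
Vandermonde determinant, $\Pi$ vanishes for all these choices if and only if the
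sums of $t_1^{j_1}\cdots t_l^{j_l}\Pi$ vanish for $0\leq j_i<n$. So the vanishing
of $\Pi$ can also be imposed as a condition.

For $W$, the function $w$ is bounded on $\supp\mu$, and partial fractions give
$Q_\beta S=\widehat wS_\mu+\rho$ for a real polynomial $\rho$ of bounded degree.
Add the coefficients of $\rho$ to the parameters, and for every $U$ define
\[
 \widetilde S=(Q_\beta S-\rho)/\widehat w .
\]
Then $\widetilde S=S_\mu$ when $U=W$. We shall use the following converse.

\begin{lem}\label{lem:finish}
Suppose that $\widetilde S=S_\mu+\gamma\varrho$ on the upper half-plane, where
$\gamma\in\CC$ and $\varrho$ is a real Laurent polynomial. Then $G$ has full
measure, $\xi$ has distribution $\mu$, and $U(u,v)=R(\xi(u),\xi(v))$.
\end{lem}

\begin{proof}
Apply Stieltjes inversion to $S=w\widetilde S+\rho/Q_\beta$ and divide by $w$.
This gives $\nu=\mu-\pi^{-1}(\im\gamma)\varrho\,\d z$ on
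$\R\setminus(E\cup\{0\})$. A nonzero Laurent polynomial is not integrable on
$\R$, so the last term is zero. Since $\mu$ is a nonatomic probability measure
and $\nu(\R)\leq1$, we obtain $\nu=\mu$. Now use Lemma~\ref{lem:coordinate}(a).
\end{proof}

Finally, for any $N_0$ we can impose
\begin{equation}\tag{C5}
 \det\Bigl(\int y^{i+j}J(y)^{N'}e(y)^2\,\d\nu(y)\Bigr)_{0\leq i,j\leq N_0}\neq0,
\end{equation}
with $N'$ so large that the entries are densities. For $W$ the matrix is positive
definite. For $U$ the condition implies $|\Sigma^\circ|>N_0$. We choose $N_0$
last, large enough for all applications of Lemma~\ref{lem:zeros} below. This is
possible because the majorants $h$ and the bounds $l$ used there depend neither
on $U$ nor on $N_0$.

\section{Proofs of the main theorems}

The functions to which we apply the identity theorem commute with complex
conjugation. If such a function is holomorphic on $\CC\setminus\Sigma$ and its
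zeros accumulate in that set, then it vanishes identically, even when
$\Sigma=\R$. Note also that if $\Sigma$ has an accumulation point outside $E$,
then $K$ has an accumulation point in $\CC\setminus\Sigma$.

\subsection{Theorem~\ref{thm:main} in case (A)}

The function $f(t)=\widehat w(t)^dF(t,\widetilde S(t))$ is a polynomial in $t$ and
$S(t)$, of degree at most $d$ in $S(t)$. By the Leibniz rule, its divided
differences are polynomials in the nodes and the quantities \eqref{eq:divided}.
We impose two conditions.
\begin{enumerate}
\item[(A1)] $f[t_1,\dots,t_l]=0$ for all $l\leq d+1$ and $t_1,\dots,t_l\in K$.
\item[(A2)] There is $t_0\in\varphi(\beta_1)\setminus\supp\mu$ such that
\[
 e_0(t_0)\widehat w(t_0)\neq0,\qquad
 \partial_YF(t_0,S_\mu(t_0))\neq0,\qquad
 \widehat w(t_0)S_\mu(t_0)+\rho(t_0)=0 .
\]
\end{enumerate}
Condition (A2) is semialgebraic in the parameters, because $S_\mu$ is a
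continuous algebraic function on the semialgebraic set $\CC\setminus\supp\mu$.

For $W$ we have $f=0$, so (A1) holds. To check (A2), fix generic
$\beta_2,\dots,\beta_k$. For generic $\beta_1$, any $t_0\in\varphi(\beta_1)$
satisfies $P(\beta_1,t_0)\neq0$. It is then a pole of $R(\beta_1,\cdot)$, and so
lies outside $\supp\mu$. The two inequalities now only require $t_0$ to avoid a
finite set independent of $\beta_1$, and the equality follows from
$Q_\beta(t_0)=0$. Hence (A2) holds for almost every frame.

Now consider $U$. By (A1), $f$ vanishes to order greater than $d$ on $K$. If
$\Sigma$ has an accumulation point outside $E$, then $f\equiv0$ by the identity
theorem. Otherwise $f$ is meromorphic on $\CC\setminus E$, and its poles lie in
$\Sigma^\circ$ and have order at most $d$. Since $|S(t)|\leq C/|\im t|$,
Lemma~\ref{lem:zeros}(ii) again gives $f\equiv0$.

At the point $t_0$ we have $Q(\beta_1,t_0)=0$, and $P(\beta_1,t_0)\neq0$ because
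$P(\beta_1,\cdot)$ divides $\widehat w$. As $U$ is bounded and $e_0(t_0)\neq0$,
(C4) and Lemma~\ref{lem:coordinate}(b) show that $t_0\notin\Sigma$. So
$\widetilde S$ is holomorphic at $t_0$, and
$\widetilde S(t_0)=-\rho(t_0)/\widehat w(t_0)=S_\mu(t_0)$. Both functions solve
$F(t,Y)=0$, so they agree near $t_0$ by the implicit function theorem. They
therefore agree on both half-planes, and Lemma~\ref{lem:finish} applies. \qed

\subsection{Theorem~\ref{thm:main} in case (B)}

Let $\mu$ have density $\varrho$ on $[\alpha_0,\alpha_1]$. Then $S_\mu(t)$ differs
from $\varrho(t)\log\frac{t-\alpha_0}{t-\alpha_1}$ by a rational function, so
$(S_\mu/\varrho)'$ is rational. The equation
$(\widetilde S/\varrho)'=(S_\mu/\varrho)'$ can thus be rewritten as
\begin{equation}\label{eq:ode}
 S'(t)=\Phi(t,S(t)),\qquad
 \Phi(t,X)=\frac{\Phi_1(t)X+\Phi_0(t)}{\Phi_2(t)},
\end{equation}
where the $\Phi_i$ are real polynomials in $t$ and the parameters. It holds for
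$W$. By Lemma~\ref{lem:finish}, it suffices to prove it for $U$ on some nonempty
open set.

\paragraph{Formal derivatives.}
We require $e$ to vanish at $0$, $\alpha_0$, $\alpha_1$, at the zeros of
$\varrho$, and on $\varphi(\{\Phi_2=0\})$. For $s\in\varphi(y)$ put
$\dot s=-\partial_1q(y,s)/\partial_2q(y,s)$. The products of $\Phi_2(s)$ and of
$\partial_2q(y,s)$ over $s\in\varphi(y)$ are rational functions of $y$ with all
finite zeros and poles in $E$. Hence $1/\Phi_2(s)$, $1/\partial_2q(y,s)$ and
$\dot s$ are polynomials in $y$, $s$ and $1/e(y)$. On functions of $(y,s,X)$
define
\[
 \cD=\partial_y+\dot s\,\bigl(\partial_s+\Phi(s,X)\,\partial_X\bigr).
\]
After applying $\cD$ we always substitute $s\in\varphi(y)$ and $X=S(s)$. For $W$,
the result is the true derivative with respect to $y$. For $0\leq j<n$ put
\begin{equation}\label{eq:T}
 T_j(y)=\int\frac{z^j\,\d\sigma(z)}{q(y,z)}
 =-\sum_{s\in\varphi(y)}\frac{s^jS(s)}{\partial_2q(y,s)},\qquad
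 T_j^\flat(y)=-\sum_{s\in\varphi(y)}\cD\Bigl(\frac{s^jX}{\partial_2q(y,s)}\Bigr).
\end{equation}
Both are expressible, and $T_j'=T_j^\flat$ for $W$.

For $W$, the function $J$ is a polynomial in the integrals
$\int z^jR(y,z)\,\d\sigma(z)$. Partial fractions write each of these in terms of
$S$ and its derivatives at the points of $\varphi(y)$. By \eqref{eq:ode} and
\eqref{eq:divided}, each therefore lies in $\R(y)+\sum_j\R(y)T_j$. This space is
closed under differentiation, so $J'\in\R(y)[T_0,\dots,T_{n-1}]$. Multiply $e$ by
the denominators in such a formula for $J'$. There are countably many
possibilities for the degrees involved, so they are constant on a non-null set of
frames. Restrict to that set and add the coefficients of the formula to the
parameters. We obtain an expressible function $J^\flat$ that equals $J'$ for $W$.

For a large integer $N$ put
\[
 a_0=J^{N^2+1}e^N,\qquad
 a_0^*=(N^2+1)J^{N^2}e^NJ^\flat+a_0\Bigl(N\frac{e'}e+\frac{\varrho'}\varrho\Bigr).
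\]
A \emphd{weight} $(a,a^*)$ is either $(a_0,a_0^*)$ or one of the pairs
$(a_0T_j,\ a_0^*T_j+a_0T_j^\flat)$. For $W$, every weight satisfies
$(\varrho a)'=\varrho a^*$. Given a weight, define
\[
 \ell(f)=\int\sum_{s\in\varphi(y)}\bigl(a\,\cD f+a^*f\bigr)(y,s,S(s))\,\d\nu(y).
\]
For a polynomial $g$ of degree less than $n$, put
\[
 \Theta_{m,p}(t)=\ell\Bigl(g(y)\frac{(S(t)-X)^m}{(t-s)^p}\Bigr),\qquad
 H_j(t)=\ell\Bigl(g(y)\frac{X^j}{t-s}\Bigr)\qquad(0\leq j,m,p\leq6).
\]

We record the convergence properties of these integrals. By
\eqref{eq:separation}, the quantities $s$, $\dot s$, $\Phi(s,S(s))$,
$\int|s-z|^{-1}\d|\sigma|(z)$, $T_j$, $T_j^\flat$ and $J^\flat$ are bounded in
modulus by $C(1+|y|)^{L}(1+|e(y)|^{-L})$, with $L$ independent of $U$ and $N$.
Since $J^jp(\eta)$ is bounded for $j\geq\deg p$, the factor $J^{N^2}e^N$ absorbs
any fixed power of this bound when $N$ is large. It follows that $H_j$ is
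holomorphic off the closure of $K$, and
\begin{equation}\label{eq:majorant}
 |H_j(t)|\leq C\bigl(1+\dist(t,\varphi(\R))^{-2}\bigr).
\end{equation}
The set $\varphi(\R)$ is semialgebraic of dimension one, so this is a majorant of
the kind allowed in Lemma~\ref{lem:zeros}. If $p<m$, the substitution
$S(t)-S(s)=(t-s)S[t,s]$ removes every denominator $t-s$ from the integrand of
$\Theta_{m,p}$. In that case $\Theta_{m,p}$ extends holomorphically to all of
$\CC\setminus\Sigma$.

\paragraph{The last condition.}
For every weight and every $g$ of degree less than $n$, we impose
\begin{equation}\tag{B1}
 \ell(g)=0,\qquad\Theta_{m,p}(t)=0\quad\text{for }t\in K\text{ and }1\leq p<m\leq6 .
\end{equation}
By linearity, finitely many $g$ suffice. For $t\in\varphi(x)$ the integrands are
polynomials in $t$ with coefficients expressible in $(x,y)$, multiplied by
$J(y)^{N^2}e(y)^N$ or $J(y)^{N^2+1}e(y)^N$. So (B1) can be imposed by applying
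Lemma~\ref{lem:expressible} and integrating out one free vertex. For $W$, each
quantity in (B1) has the form
\[
 \int_{\alpha_0}^{\alpha_1}\frac{\d}{\d y}
 \Bigl(\varrho(y)a(y)\sum_{s\in\varphi(y)}f(y,s,S(s))\Bigr)\d y .
\]
The function in parentheses is analytic off $E$ and tends to zero at the points
of $E$, which include both endpoints. Hence $W$ satisfies (B1).

We note two formulas before treating $U$. First, the polynomials
\[
 \Pi_m(Y)=\sum_{j=0}^m\binom mj(-1)^jH_j(t)\,Y^{m-j}
 \quad\text{satisfy}\quad
 \Pi_m(S(t)+Z)=\sum_{j=0}^m\binom mj\Theta_{j,1}(t)\,Z^{m-j}.
\]
Second, put $E'=E\cup\varphi(E)$ and
\[
 \Lambda(x)=\int\Bigl(\frac{a(y)}{(x-y)^2}+\frac{a^*(y)}{x-y}\Bigr)\d\nu(y).
\]
We have $\sum_{s\in\varphi(y)}(t-s)^{-1}=\partial_2q(y,t)/q(y,t)$. Let
$t\notin E'$ and $x\in\varphi(t)$. By interpolation there is a complex polynomial
$g_t$ of degree less than $n$ such that $g_t(y)\,\partial_2q(y,t)/q(y,t)$ differs
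from $1/(x-y)$ by a polynomial in $y$ of degree less than $n$. Along a local
branch $x=x(t)$, the coefficients of $g_t$ are holomorphic in $t$. The first part
of (B1) gives, off the closure of $K$,
\begin{equation}\label{eq:Lambda}
 \Lambda(x(t))=H_0(t)\big|_{g=g_t}.
\end{equation}

\begin{lem}\label{lem:accumulation}
The set $\Sigma$ has an accumulation point in $\R\setminus E$.
\end{lem}

\begin{proof}
Suppose not, and use the weight $(a_0,a_0^*)$. Every point of $\Sigma^\circ$ is
an atom of $\nu$ at which $w$ and $a_0$ are nonzero. On $\CC\setminus E'$ the
functions $S$ and $\Lambda$ are therefore meromorphic, with poles exactly on
$\Sigma\setminus E'$, of orders one and two respectively. The $H_j$ are also
meromorphic there, with poles only on $K$. At $\kappa\in K\setminus E'$, the pole
of $H_0$ has order at most two, and the coefficient of $(t-\kappa)^{-2}$ is
\[
 \sum_{y\in\Sigma\cap\varphi(\kappa)}\nu(\{y\})\,a_0(y)\,g(y)\,\dot s(y,\kappa).
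\]
The sum has between $1$ and $n$ terms, so it is a nonzero linear functional of
$g$. Fix a real $g$ on which none of these countably many functionals vanishes.
Such $g$ span the polynomials of degree less than $n$.

\emph{Step 1: the roots of $\Pi_6$ near $K$.}
Write $\Pi_6(Y)=H_0\prod_{i=1}^6(Y-\tau_i)$. Let $\kappa\in K\setminus E'$ and
$\varepsilon=t-\kappa\to0$. We have
\[
 \Theta_{m,p}'=mS'\,\Theta_{m-1,p}-p\,\Theta_{m,p+1}.
\]
By (B1) and induction on $m-p$, it follows that
$\Theta_{m,p}=O(\varepsilon^{m-p})$ for $1\leq p<m\leq6$. The definition gives
$\Theta_{1,1}=O(\varepsilon^{-1})$, and $\Theta_{0,1}=H_0$ has a pole of order
exactly two. Therefore
\[
 \frac{\Pi_6(S(t)+\varepsilon Z)}{\varepsilon^6H_0(t)}
 \longrightarrow Z^6+c_\kappa Z^5
\]
for some $c_\kappa\in\CC$. So $\tau_i-S(t)=O(\varepsilon)$ for all $i$, and
$\tau_i-S(t)=o(\varepsilon)$ for all but at most one $i$.

\emph{Step 2: a fourfold root.}
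Landau's inequality for the Mahler measure of a polynomial gives
\begin{equation}\label{eq:landau}
 |H_0|\prod_{i=1}^6\max(1,|\tau_i|)\leq C\max_j|H_j| .
\end{equation}
Consider the numbers $H_0(\tau_1-\tau_2)(\tau_3-\tau_4)(\tau_5-\tau_6)$ for all
orderings of the roots. Their elementary symmetric functions are meromorphic on
$\CC\setminus E'$. By \eqref{eq:landau} they have no poles outside $K$, and by
Step~1 they vanish on $K\setminus E'$. Since $|K|\geq|\Sigma^\circ|/n$, they
vanish identically by \eqref{eq:majorant}, \eqref{eq:landau} and
Lemma~\ref{lem:zeros}(i). Thus the six roots cannot be divided into three pairs
of unequal numbers, and so at least four of them coincide. This multiple root
$\tau$ is unique, so it belongs to the field of meromorphic functions on
$\CC\setminus E'$.

\emph{Step 3: the root is $S$.}
At $\kappa\in K\setminus E'$, Step~1 gives $\tau-S=o(\varepsilon)$. As $\tau$ is
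meromorphic, $\tau-S=O(\varepsilon^2)$. Hence $H_0(S-\tau)^4$ vanishes to order
at least six at $\kappa$. By \eqref{eq:landau},
\[
 |H_0(S-\tau)^4|\leq C(1+|S|)^4\max_j|H_j| ,
\]
so its poles lie in $\Sigma$ and have order at most four.
Lemma~\ref{lem:zeros}(ii) gives $\tau=S$.

\emph{Step 4: the contradiction.}
Now \eqref{eq:landau} shows that $H_0S^4$ is bounded near each point of
$\Sigma\setminus E'$. So $H_0$ vanishes there to order at least four. By
linearity this holds for every $g$. By \eqref{eq:Lambda}, $\Lambda$ vanishes to
order at least four on $\varphi(\Sigma\setminus E')$. Its poles have order two,
and $|\Lambda(x)|\leq C(1+|\im x|^{-2})$. Lemma~\ref{lem:zeros}(ii) gives
$\Lambda\equiv0$, which is impossible because $\Lambda$ has poles.
\end{proof}

\paragraph{The differential equation.}
Let $y_0\notin E$ be an accumulation point of $\Sigma$. Take any weight and any
real $g$. By (B1) and the identity theorem, $\Theta_{2,1}=\Theta_{3,1}=0$ on
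$\CC\setminus\Sigma$. In other words, $S$ is a multiple root of $\Pi_3$.

The $n$ points of $\varphi(y_0)$ lie outside $\Sigma$. Hence a small disc around
$y_0$ is disjoint from $K$, and the coefficients of $\Pi_3$ are holomorphic on
it. A nonzero polynomial of degree at most three has at most one multiple root,
and this root lies in the field of its coefficients. If $\Pi_3\neq0$, then $S$
therefore extends meromorphically to the disc. But then $\sigma$ has discrete
support near $y_0$, contrary to the choice of $y_0$. So $H_0=0$ on the disc, for
every $g$.

By \eqref{eq:Lambda}, $\Lambda$ vanishes on an open set, and hence on
$\CC\setminus\R$. Now $\Lambda$ is the Cauchy transform of the distribution
$a^*\nu-(a\nu)'$. Stieltjes inversion gives
\[
 (a\nu)'=a^*\nu\qquad\text{for every weight }(a,a^*).
\]
Comparing this identity for $a=a_0$ and $a=a_0T_j$, we find
$(T_j^\flat-T_j')a_0\nu=0$ near $y_0$. The function $a_0$ has no zero on
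$\Sigma^\circ$, and $T_j^\flat-T_j'$ is analytic near $y_0$. It therefore vanishes
identically there. By \eqref{eq:T},
\[
 \sum_{s\in\varphi(y)}\frac{s^j\,\dot s}{\partial_2q(y,s)}
 \bigl(\Phi(s,S(s))-S'(s)\bigr)=0\qquad(0\leq j<n)
\]
for $y$ near $y_0$. The $n$ branches $s$ are distinct and nonconstant, so the
Vandermonde determinant yields \eqref{eq:ode} on an open set. This completes the
proof of Theorem~\ref{thm:main}. \qed

\subsection{Theorems~\ref{thm:rational} and~\ref{thm:trig}}

We first recall the rank obstruction of \cite{LS} in the form needed here. If $W$
has finite rank, then any finite set of its densities depends on only finitely
many joint moments of its eigenfunctions. By Carath\'eodory's theorem, a finitely
supported probability measure on $[0,1]$ reproduces these moments. This gives a
step kernel with the same prescribed densities, whose values are values of $W$. A
nonconstant continuous kernel is not weakly isomorphic to a step kernel. So such
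a $W$ is finitely forcible neither in $\W$ nor in $\W_0$.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
We have just seen that (i) implies (ii). If $Q$ splits, then $W$ is a finite sum
of products $f(x)g(y)$, so (ii) implies (iii). Finally, (iii) implies (i) by case
(B) of Theorem~\ref{thm:main}, with $\zeta(u)=u$.
\end{proof}

The assertion about almost every pair $(P,Q)$ follows by counting dimensions.
Symmetric rational functions of degree at most $n$ in each variable form a family
of dimension $(n+1)(n+2)-1$. For $n=1$ only the constants are decomposable. For
$n\geq2$ the decomposable ones form a family of the smaller dimension at most
$(n/2+1)(n/2+2)+2n$. Moreover, $Q$ splits only if its coefficient matrix has rank
one.

\begin{proof}[Proof of Theorem~\ref{thm:trig}]
Constant kernels are forced in $\W$ by $K_2$ and $C_4$, and the other kernels of
finite rank were treated above. Let $W$ have infinite rank. It is a symmetric
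rational function of $\cot\pi u$ and $\cot\pi v$. Decomposing as long as
possible, we obtain $W(u,v)=R(\zeta(u),\zeta(v))$, where $R$ is indecomposable
and $\zeta(u)=\psi(\cot\pi u)$ for a nonconstant real rational function $\psi$.
The denominator of $R$ does not split, since the rank is infinite. The
distribution $\mu$ of $\zeta$ is nonatomic. For all but finitely many nonreal
$t$,
\[
 \frac1{t-\psi(x)}=\frac1{t-\psi(\infty)}+\sum_{\psi(s)=t}\frac1{\psi'(s)(s-x)},
\]
where the first term is zero if $\psi(\infty)=\infty$. The roots $s$ are nonreal,
and
\[
 \int_0^1\frac{\d u}{s-\cot\pi u}=\frac1{s+i\operatorname{sgn}(\im s)} .
\]
Hence $S_\mu$ is algebraic, and case (A) of Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
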